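# Mahler measures as linear combinations of L-values of newforms without complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samart proved that, at certain CM parameters, the Mahler measures of $x+x^{-1}+y+y^{-1}+k$ and $x^3+y^3+1-kxy$ are linear combinations of $L$-values of several newforms. We prove eight formulas of this kind for newforms without CM. Six of them are all of the non-CM formulas that Samart conjectured, and the other two are new. We also prove Rodriguez Villegas's conjecture for the first family at $k^2=17,20,128$, where the conductors are $289,200,448$.

## 1. Introduction

Let $m$ denote the logarithmic Mahler measure. Following Samart [Sa], put
$$m_2(t)=2\,m(x+x^{-1}+y+y^{-1}+t^{1/2}),\qquad m_3(t)=3\,m(x^3+y^3+1-t^{1/3}xy).$$
For $N\in\{17,20,32,40,56\}$, let $f_N$ be the weight 2 newform of Cremona's isogeny class $N$a. With $\chi_\ell=\left(\frac{\ell}{\cdot}\right)$, define the twists
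$$f_{289}=f_{17}\otimes\chi_{17},\quad f_{100}=f_{20}\otimes\chi_5,\quad f_{64}=f_{32}\otimes\chi_8,\quad f_{200}=f_{40}\otimes\chi_5,\quad f_{448}=f_{56}\otimes\chi_8 .$$
Each $f_M$ is a newform of level $M$, and only $f_{32}$ and $f_{64}$ have complex multiplication (CM). Set
$$\Lambda_M=\frac{M}{4\pi^2}L(f_M,2)=|L'(f_M,0)|.$$

### Previous results

Samart [Sa] proved
$$m_2(8\pm6\sqrt2)=\Lambda_{64}\pm\Lambda_{32},\tag{1}$$
together with a formula for $m_3(6-6\sqrt[3]2+18\sqrt[3]4)$ involving three CM newforms, and some three-variable analogues. He conjectured further formulas, both with and without CM.

The CM case has since been developed extensively. Tao and Guo [TG] proved Samart's two-variable CM conjectures. Tao, Guo and Wei [TGW] and Samart and Tao [ST] obtained many more CM formulas, including general ones and determinant formulas over number fields. He and Ye [HY] and Zheng [Zh] proved many of the three-variable conjectures. All of this work evaluates Eisenstein–Kronecker series at CM points. To my knowledge, no formula for $m_2$ or $m_3$ involving two different non-CM newforms has been proved.

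For a single $L$-value, Boyd [Bo] and Rodriguez Villegas [RV] conjectured that for integers $t\neq0,16$ the number $m_2(t)$ is a rational multiple of $L'(E,0)$, where $E$ is the associated elliptic curve. The 2026 tables in [ABLR] list the proved cases:
$$t=-9,\,-4,\,-2,\,-1,\,1,\,2,\,4,\,8,\,9,\,18,\,25,\,32,\,64,\,144,\,256 .$$

### New results

Put $t_\pm=(7\pm\sqrt5)^3/4$.

**Theorem 1.** *We have*
$$\begin{aligned}
\text{(a)}\quad& m_2(8\pm9\sqrt2)=\tfrac14(\Lambda_{448}\pm\Lambda_{56}),\\
\text{(b)}\quad& m_2\Big(\frac{49\pm9\sqrt{17}}2\Big)=\tfrac12(\Lambda_{289}\pm8\Lambda_{17}),\\
\text{(c)}\quad& m_3(t_+)=\tfrac18(9\Lambda_{100}+38\Lambda_{20}),\qquad m_3(t_-)=\tfrac14(9\Lambda_{100}-38\Lambda_{20}),\\
\text{(d)}\quad& m_2(56\pm24\sqrt5)=\tfrac12(\Lambda_{200}\pm4\Lambda_{40}).
\end{aligned}$$

Parts (a)–(c) are the six non-CM conjectures of [Sa, §2]. Together with [TG], they settle all the two-variable formulas conjectured by Samart there. Part (d) does not appear in [Sa].

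Theorem 1 follows from known identities and the next theorem, whose proof occupies most of the paper.

**Theorem 2.** *We have*
$$m_2(17)=\tfrac12\Lambda_{289},\qquad m_2(20)=\tfrac12\Lambda_{200},\qquad m_2(128)=\tfrac12\Lambda_{448},$$
$$2m_3(t_+)+m_3(t_-)=\tfrac92\Lambda_{100}.$$

The first three identities are new cases of Rodriguez Villegas's conjecture. Our argument also gives his CM identity $m_2(32)=2\Lambda_{64}$, so Samart's formula (1) is the CM instance of the same method.

Let $E_N$ be the curve $N$a1. Since $L(E_N/\mathbb Q(\sqrt\ell),s)=L(f_N,s)L(f_N\otimes\chi_\ell,s)$, Theorem 1 immediately gives non-CM analogues of the determinant formulas in [TGW, TG, ST].

**Corollary.** *We have*
$$\begin{aligned}
m_2(8+9\sqrt2)^2-m_2(8-9\sqrt2)^2&=\tfrac18\,|L''(E_{56}/\mathbb Q(\sqrt2),0)|,\\
m_2\big(\tfrac{49+9\sqrt{17}}2\big)^2-m_2\big(\tfrac{49-9\sqrt{17}}2\big)^2&=4\,|L''(E_{17}/\mathbb Q(\sqrt{17}),0)|,\\
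4m_3(t_+)^2-m_3(t_-)^2&=\tfrac{171}4\,|L''(E_{20}/\mathbb Q(\sqrt5),0)|,\\
m_2(56+24\sqrt5)^2-m_2(56-24\sqrt5)^2&=2\,|L''(E_{40}/\mathbb Q(\sqrt5),0)|.
\end{aligned}$$

**Remark on signs.** Samart writes $L'(f_M,0)$ where we write $\Lambda_M$. The forms $f_{289}$ and $f_{448}$ have root number $-1$, so $L'(f_M,0)=-\Lambda_M$ for these two. His conjectures must therefore be read with $|L'(f_M,0)|$, since otherwise they would equate positive Mahler measures with negative numbers.

### Method

We never parametrize the twisted curves by modular units. We work at the untwisted level $N$, on the double cover of $X_0(N)$ defined by $\chi_\ell$, and compute one regulator integral in two ways.

The Rankin–Selberg method gives $L(f_N,1)L(f_N\otimes\chi_\ell,2)$. This idea is Beilinson's [Be]. Brunault made it explicit [Br1] and used Beilinson's theorem to relate twisted $L$-values to elliptic dilogarithms [Br2]. Our task is to choose units for which Bloch's formula gives exactly the desired Mahler measures. At level 56 the units do not descend to an elliptic curve, and we descend their symbol by a Steinberg identity in the style of Bass and Tate [BT].

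## 2. Known inputs, and the deduction of Theorem 1

### 2.1. Theorem 2 implies Theorem 1

We use the following published identities:

- $m_2(2)=\frac12\Lambda_{56}$ and $m_2(-1)=4\Lambda_{17}$ (Zudilin [Zu]).
- $m_2(-4)=2\Lambda_{40}$ (Mellit; see [Zu]).
- $m_3(32)=8\Lambda_{20}$ (Rogers and Zudilin [RZ]).
- $16m_3(t_+)-8m_3(t_-)=19m_3(32)$ (Bertin [Bt], in the form given in [GR, Thm. 6]).

For $0<k<1$, put $T=4(k+1/k)^2$. The functional equations of Kurokawa–Ochiai [KO, Thm. 7] and Lalín–Rogers [LR, Thm. 2.2] state that
$$m_2(16k^{-4})+m_2(16k^4)=2m_2(T),\qquad m_2(T)+m_2(16-T)=m_2(16k^{-4}).$$
Equivalently, $m_2(16k^{\mp4})=m_2(T)\pm m_2(16-T)$. Taking $k=2^{-3/4}$, $k=(\sqrt{17}-1)/4$ and $k=(\sqrt5-1)/2$ gives, respectively,
$$\begin{aligned}
m_2(8\pm9\sqrt2)&=\tfrac12\big(m_2(128)\pm m_2(2)\big),\\
m_2\big(\tfrac{49\pm9\sqrt{17}}2\big)&=m_2(17)\pm m_2(-1),\\
m_2(56\pm24\sqrt5)&=m_2(20)\pm m_2(-4).
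\end{aligned}$$
So Theorem 2 implies (a), (b) and (d). The last two quoted identities give $2m_3(t_+)-m_3(t_-)=19\Lambda_{20}$, which with Theorem 2 implies (c). It remains to prove Theorem 2.

### 2.2. Elliptic dilogarithms

Let $D$ be the Bloch–Wigner dilogarithm. For real $r$ with $0<|r|<1$, put $D_r(x)=\sum_{n\in\mathbb Z}D(xr^n)$, a function on $\mathbb C^\times/r^{\mathbb Z}$. The relations $D(1/x)=-D(x)$ and $D(x^2)=2D(x)+2D(-x)$, and splitting the sum by parity, give
$$D_r(1/x)=-D_r(x),\quad D_r(x)=D_{r^2}(x)+D_{r^2}(rx),\quad D_{r^2}(x^2)=2D_r(x)+2D_r(-x).\tag{2}$$

For $0<r<1$, let $\varphi(r)=\sum_{n\in\mathbb Z}r^{n^2}$ and define the increasing functions
$$t_2(r)=16\,\frac{\varphi(r)^4}{\varphi(-r)^4},\qquad t_3(r)=27+729\,r\prod_{n\ge1}(1+r^n+r^{2n})^{12}.$$
In terms of the Borweins' cubic theta functions, $t_3=27a^3/b^3$. With $\zeta=e^{2\pi i/3}$, Guillera and Rogers [GR, Thm. 4] proved
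$$m_2(t_2(r))=\frac8\pi D_r(i),\qquad m_3(t_3(r))=\frac{27}{2\pi}D_r(\zeta).\tag{3}$$

### 2.3. The five curves

Fix $N$, and write $f=f_N=\sum a_nq^n$ with $q=e^{2\pi i\tau}$. Put
$$\omega=2\pi i f(\tau)\,d\tau,\qquad z(\tau)=\int_{i\infty}^\tau\omega,\qquad W\tau=-\frac1{N\tau}.$$
Then $z(0)=L(f,1)$ and $z(-\bar\tau)=\overline{z(\tau)}$. Let $\mathcal L$ be the period lattice of $\omega$ on $X_0(N)$, and let $\Omega$ be its least positive real element. Then $E_N(\mathbb C)=\mathbb C/\mathcal L$, compatibly with complex conjugation.

The second and third columns below come from Cremona's tables [Cr], after a rational change of variables. The ratios $L(f,1)/\Omega$ are exact values obtained from modular symbols. They are nonzero, so $W^*\omega=-\omega$.

| $N$ | $E_N$ | $L(f,1)/\Omega$ | $\ell$ | $t_2(r)$ |
|---|---|---|---|---|
| 17 | $y^2=x(x^2+30x+289)$ | $1/4$ | 17 | $17$ |
| 20 | $y^2=x(x^2-2x+5)$ | $1/6$ | 5 | $40+8\sqrt5$ |
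| 32 | $y^2=x(x^2+4)$ | $1/4$ | 8 | $32$ |
| 40 | $y^2=(x-3)(x+1)(x+2)$ | $1/2$ | 5 | $20$ |
| 56 | $y^2=x(x^2-3x+4)$ | $1/4$ | 8 | $128$ |

(For $N=40$ the real locus has two components, and Cremona divides by $2\Omega$.) The fourth column specifies the twist we use. By the signs of the discriminants, there is $h>0$ such that
$$\mathcal L=\Omega\big(\mathbb Z+\tfrac{1+ih}2\mathbb Z\big)\quad(N\ne40),\qquad \mathcal L=\Omega(\mathbb Z+ih\mathbb Z)\quad(N=40).$$
From now on, $r=e^{-\pi h}$.

**Lemma 3.** *The values $t_2(r)$ are as in the table. For $N=20$ we also have $t_3(r)=t_+$ and $t_3(r^4)=t_-$.*

*Proof.* Suppose that $y^2=\prod(x-e_j)$, with $e_1>e_2>e_3$, has period lattice a real multiple of $\mathbb Z+ih\mathbb Z$. Jacobi's formula for the complementary modulus gives $t_2(r)=16(e_1-e_3)/(e_1-e_2)$. This settles $N=40$.

In the other cases $E_N$ is $y^2=x(x^2+\alpha x+\beta)$ with $\alpha^2<4\beta$. Its quotient by the real point of order 2 has lattice $\frac\Omega2(\mathbb Z+ih\mathbb Z)$ and equation $y^2=x\big((x-\alpha)^2-4\beta\big)$. Hence $t_2(r)=64\sqrt\beta/(\alpha+2\sqrt\beta)$, which gives the table.

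Now let $N=20$, and let $j(p)$ be the $j$-invariant of $\mathbb C^\times/p^{\mathbb Z}$. We use the classical formulas
$$j(p^2)=\frac{256(1-\kappa+\kappa^2)^3}{\kappa^2(1-\kappa)^2}\quad\Big(\kappa=\frac{16}{t_2(p)}\Big),\qquad j(p)=\frac{t(t-24)^3}{t-27}\quad(t=t_3(p)).$$
For $p=r$ we have $\kappa(1-\kappa)=1/5$, so $j(r^2)=2^{14}/5$. Also $r^2>e^{-2\pi}$, because $t_2(r)>32=t_2(e^{-\pi})$.

Let $p_0\in(0,1)$ satisfy $t_3(p_0)=32$. Then $j(p_0)=2^{14}/5$, and $p_0>e^{-2\pi}$ because $t_3(e^{-2\pi})<29$. Since $j$ is injective on $(e^{-2\pi},1)$, we get $p_0=r^2$. Finally, $t_3(p_0^{1/2})=t_+$ and $t_3(p_0^2)=t_-$ by the modular equation of degree 2; see [GR, proof of Thm. 6]. ∎

## 3. The regulator pairing

Let $Y$ be a compact Riemann surface with a holomorphic differential $\omega$. For $u,v\in\mathbb C(Y)^\times\otimes\mathbb Q$, put
$$\langle u,v\rangle_Y=\operatorname{Im}\int_Y\log|u|\;d\log v\wedge\bar\omega .$$
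We need three standard properties.

**(R1)** The pairing is bilinear and alternating, it vanishes when an argument is constant, and $\langle u,1-u\rangle_Y=0$.

These follow from Stokes' theorem. One uses $d\log v\wedge\bar\omega=2\,d\log|v|\wedge\bar\omega$ and $dD(u)=\log|u|\,d\arg(1-u)-\log|1-u|\,d\arg u$.

**(R2)** Pulling back $u$, $v$ and $\omega$ along a map of degree $n$ multiplies the pairing by $n$.

**(R3)** (Bloch [Bl]) Let $Y=\mathbb C/\Omega_0(\mathbb Z+\tau_0\mathbb Z)$ with $\Omega_0>0$, $\omega=dz$ and $p=e^{2\pi i\tau_0}$ real. Identify $Y$ with $\mathbb C^\times/p^{\mathbb Z}$ by $z\mapsto e^{2\pi iz/\Omega_0}$. If $\operatorname{div}u=\sum m_j[x_j]$ and $\operatorname{div}v=\sum n_k[y_k]$, then
$$\langle u,v\rangle_Y=\Omega_0\sum_{j,k}m_jn_k\,D_p(x_j/y_k).$$

We recall where the constant in (R3) comes from. Let $\mathcal A$ be the area of $Y$, and let $z_j,w_k$ be the additive coordinates of $x_j,y_k$. For $\lambda$ in the lattice, put $e_\lambda(z)=\exp(\pi(z\bar\lambda-\bar z\lambda)/\mathcal A)$. The Fourier expansions are
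$$\log|u|=\text{const}-\frac{\mathcal A}{2\pi}\sum_jm_j\sum_{\lambda\neq0}\frac{e_\lambda(z-z_j)}{|\lambda|^2},\qquad d\log v=-\sum_kn_k\sum_{\lambda\ne0}\frac{e_\lambda(z-w_k)}{\lambda}\,dz .$$
Hence the integral equals $\sum m_jn_kR(z_j-w_k)$, where
$$R(z)=-\frac{i\mathcal A^2}{\pi}\sum_{\lambda\ne0}\frac{e_\lambda(z)}{\lambda^2\bar\lambda}.$$
Bloch's expansion of the elliptic dilogarithm ([Bl], [Za]) states that $\operatorname{Im}R(z)=\Omega_0D_p(e^{2\pi iz/\Omega_0})$.

## 4. Units and the twisted L-value

Let $(N,\ell)$ be as in the table, and let $\chi=\chi_\ell$. This is an even primitive character of conductor $\ell$. Put
$$\Gamma=\Big\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N):\chi(d)=1\Big\}.$$
Its compact modular curve $X$ is a double cover of $X_0(N)$. All pairings from now on use the differential $\omega$ of §2.3.

Let $M$ be a multiple of $\ell$. By a *$\chi$-unit of level $M$* we mean a nowhere vanishing holomorphic function $u$ on the upper half-plane $\mathfrak H$, some power of which is a modular unit, such that
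$$\log|u(\gamma\tau)|=\chi(d)\log|u(\tau)|\qquad(\gamma\in\Gamma_0(M)).$$
If $M\mid N$, then $\Gamma$ acts on $u$ by a character of finite order. So $u$ defines an element of $\mathbb C(X)^\times\otimes\mathbb Q$.

Consider the Eisenstein series
$$\mathcal E_M(\tau,s)=\sum_{\substack{m,n\in\mathbb Z\\(n,M)=1}}\frac{\chi(n)(\operatorname{Im}\tau)^s}{|Mm\tau+n|^{2s}}=2L_M(\chi,2s)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}\chi(d)(\operatorname{Im}\gamma\tau)^s .$$
Here $L_M$ omits the Euler factors at primes dividing $M$, and $\Gamma_\infty$ is the full stabilizer of $\infty$. The series continues holomorphically to $s=1$. Define
$$H(\tau)=q^{\beta_\ell}\prod_{n\ge1}(1-q^n)^{\chi(n)},\qquad G(\tau)=H\Big(-\frac1{\ell\tau}\Big),$$
where $\beta_\ell=-\frac12L(\chi,-1)$. Thus $\beta_5=\frac15$, $\beta_8=\frac12$ and $\beta_{17}=2$. The function $H$ is a quotient of Siegel functions.

Kronecker's second limit formula, that is, the Fourier expansion of $\mathcal E_\ell(\tau,1)$ at the cusps $\infty$ and $0$, gives
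$$\mathcal E_\ell(\tau,1)=-\frac{4\pi}{\ell^{3/2}}\log|H(\tau)|,\qquad \log G(\tau)=\text{const}-\sqrt\ell\sum_{m,n\ge1}\frac{\chi(m)}mq^{mn}.\tag{4}$$
In particular, $H(e\tau)$ and $G(e\tau)$ are $\chi$-units of level $e\ell$. Removing the condition $(n,M)=1$ by Möbius inversion gives
$$\log|u_M|=-\frac{M\sqrt\ell}{4\pi}\,\mathcal E_M(\tau,1),\qquad\text{where}\quad u_M=\prod_{e\mid M/\ell}H\Big(\frac{M\tau}{e\ell}\Big)^{\mu(e)\chi(e)/e}.\tag{5}$$
At a cusp not $\Gamma_0(M)$-equivalent to $\infty$, the constant term of $\mathcal E_M$ is a multiple of $(\operatorname{Im}\tau)^{1-s}$. So $\mathcal E_M(\tau,1)$ is bounded there. Hence *$u_M$ has zeros and poles only at cusps whose denominator is divisible by $M$.*

Put $\Lambda^\chi=\frac{N\ell}{4\pi^2}L(f\otimes\chi,2)$. This equals $\Lambda_{N\ell}$ for $N\ne32$, and $4\Lambda_{64}$ for $N=32$.

**Proposition 4.**

(i) *If $u$ and $v$ are $\chi$-units of level $M$, where $M$ is a proper divisor of $N$, then $\langle u,v\rangle_X=0$.*

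(ii) *For $e\mid N/\ell$,*
$$\langle u_N,G(e\tau)\rangle_X=-2\pi\,\frac{a_e}{e}\,L(f,1)\,\Lambda^\chi .$$

*Proof.* (i) The form $\log|u|\,d\log v$ is $\Gamma_0(M)$-invariant, and the trace of the newform $f$ to level $M$ is zero.

(ii) By (4), $d\log G(e\tau)=2\pi i\,g\,d\tau$, where
$$g=-e\sqrt\ell\sum_{n\ge1}\sigma(n)q^{en},\qquad \sigma(n)=\sum_{k\mid n}k\,\chi(n/k).$$
The form $g$ has weight 2 and character $\chi$ on $\Gamma_0(N)$. Rankin's identity, obtained by comparing Euler factors, is
$$L_N(\chi,2s)\sum_{n\ge1}\frac{a_n\sigma(n)}{n^{s+1}}=L(f,s)\,L(f\otimes\chi,s+1).$$
Also $a_{en}=a_ea_n$, since $e\mid N$. Write $dS$ for the Euclidean area element. For large $\operatorname{Re}s$, unfolding gives
$$\int_{\Gamma_0(N)\backslash\mathfrak H}\mathcal E_N(\tau,s)\,g\bar f\,dS=-2\sqrt\ell\,\frac{a_e}{e^s}\,\frac{\Gamma(s+1)}{(4\pi)^{s+1}}\,L(f,s)L(f\otimes\chi,s+1).$$
Since $f$ is cuspidal, this identity continues to $s=1$. We have $d\log G(e\tau)\wedge\bar\omega=-8\pi^2i\,g\bar f\,dS$, and $X\to X_0(N)$ has degree 2. By (5),
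$$\langle u_N,G(e\tau)\rangle_X=2\cdot\Big(-\frac{N\sqrt\ell}{4\pi}\Big)\cdot(-8\pi^2)\cdot\Big(-\frac{\sqrt\ell\,a_e}{8\pi^2e}\Big)L(f,1)L(f\otimes\chi,2),$$
which is the stated formula. ∎

## 5. Levels 17, 20 and 32

Here $X_0(N)=\mathbb C/\mathcal L$ has genus one.

**The cover $X\to X_0(N)$ is unramified.** A parabolic element of $\Gamma_0(N)$ has $(d\mp1)^2\equiv0\pmod N$, so $d\equiv\pm1\pmod\ell$. Elliptic elements occur only for $N=17$, and they have $d\equiv\pm4\pmod{17}$. In all cases $\chi(d)=1$.

Thus $X=\mathbb C/\mathcal L'$, where $\mathcal L'$ has index 2 in $\mathcal L$. The map $\tau\mapsto-\bar\tau$ normalizes $\Gamma$, so $\mathcal L'$ is stable under conjugation. Conjugation exchanges the basis vectors $\Omega(1\pm ih)/2$ of $\mathcal L$, which forces $\mathcal L'=\Omega(\mathbb Z+ih\mathbb Z)$.

So $X=\mathbb C^\times/r^{2\mathbb Z}$, and the deck transformation is multiplication by $-r$. The cusps $\infty$ and $0$ correspond to $1$ and $\xi=\exp(2\pi iL(f,1)/\Omega)$.

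**The units.** Put $v=u_N\circ W$, and let $\nu$ be the order of $u_N$ at $\infty$. By (5):

| $N$ | $u_N$ | $v$ | $\nu$ | $\xi$ |
|---|---|---|---|---|
| 17 | $H(\tau)$ | $G(\tau)$ | 2 | $i$ |
| 32 | $H(4\tau)$ | $G(\tau)$ | 2 | $i$ |
| 20 | $H(4\tau)H(2\tau)^{1/2}$ | $G(\tau)G(2\tau)^{1/2}$ | 1 | $-\zeta^{-1}$ |

The divisor of $u_N$ is supported above $\infty\in X_0(N)$, and it is odd under the deck transformation. The involution $W$ acts on $X$ and commutes with the deck transformation. Hence
$$\operatorname{div}u_N=\nu([1]-[-r]),\qquad \operatorname{div}v=\nu([\xi]-[-r\xi]).$$
By (R3) and (2),
$$\langle u_N,v\rangle_X=-2\nu^2\Omega\,\big(D_{r^2}(\xi)-D_{r^2}(-r\xi)\big).$$
By Proposition 4, using $a_2=0$ when $N=20$, the same pairing equals $-2\pi L(f,1)\Lambda^\chi$. Therefore
$$D_{r^2}(\xi)-D_{r^2}(-r\xi)=\frac{\pi}{\nu^2}\,\frac{L(f,1)}{\Omega}\,\Lambda^\chi.\tag{6}$$

**The cases $N=17,32$.** By (2), the left side of (6) is $D_r(i)$. The right side is $\pi\Lambda^\chi/16$. By (3) and Lemma 3,
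$$m_2(17)=\tfrac12\Lambda_{289},\qquad m_2(32)=2\Lambda_{64}.$$

**The case $N=20$.** Now (6) reads $D_{r^2}(r\zeta)-D_{r^2}(-\zeta)=\pi\Lambda_{100}/6$. By (2),
$$D_r(\zeta)=D_{r^2}(\zeta)+D_{r^2}(r\zeta),\qquad D_{r^4}(\zeta)=-D_{r^4}(\zeta^2)=-2D_{r^2}(\zeta)-2D_{r^2}(-\zeta).$$
So $2D_r(\zeta)+D_{r^4}(\zeta)=\pi\Lambda_{100}/3$. By (3) and Lemma 3,
$$2m_3(t_+)+m_3(t_-)=\tfrac92\Lambda_{100}.$$

## 6. Level 40

Here $\chi=\chi_5$, and $X_0(40)$ has genus 3. Define
$$\Gamma^+=\Big\{\begin{pmatrix}a&b/2\\20c&d\end{pmatrix}:\ a,b,c,d\in\mathbb Z,\ ad-10bc=1,\ b\equiv c \bmod 2\Big\},\qquad \psi=(-1)^c\chi(d).$$
Matrix multiplication shows that $\Gamma^+$ is a group containing $\Gamma_0(40)$ with index 2, and that $\psi$ is a character of $\Gamma^+$. Conjugation by $W$ sends $(a,b,c,d)$ to $(d,-c,-b,a)$, so it preserves both $\Gamma^+$ and $\psi$.

Let $E$ and $E'$ be the compact curves of $\Gamma^+$ and $\ker\psi$. There are maps $X\to E'\to E$, each of degree 2. The $\Gamma^+$-orbit of $\infty$ consists of the cusps with denominator divisible by 20, and $q$ is a local parameter at $\infty$ on all three curves.

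**The curve $E$.** Put $S_1=\left(\begin{smallmatrix}1&1/2\\0&1\end{smallmatrix}\right)$ and $S_2=WS_1^{-1}W^{-1}=\left(\begin{smallmatrix}1&0\\20&1\end{smallmatrix}\right)$. Then $S_1S_2$ represents the nontrivial coset of $\Gamma_0(40)$ in $\Gamma^+$.

The weight 2 cusp forms on $\Gamma_0(40)$ have basis $f(\tau)$, $f_{20}(\tau)$, $f_{20}(2\tau)$. Both $f$ and $f_{20}$ involve only odd powers of $q$, so $S_1$ acts on this basis by $-1,-1,1$. Since $W$ exchanges the last two lines, $S_2$ acts by $-1,1,-1$. So only the multiples of $\omega$ descend to $E$, and $E$ has genus one.

The map $X_0(40)\to E$ has degree 2 and its source has genus greater than 1. It therefore cannot factor through an isogeny of degree greater than 1. Hence $E=\mathbb C/\mathcal L$, with $\mathcal L=\Omega(\mathbb Z+ih\mathbb Z)$.

**The curve $E'$.** Traces in $\Gamma^+$ are even. An elliptic element thus has $d^2+1=-10bc$, so $c$ is odd and $\chi(d)=-1$. A parabolic element has $(d\mp1)^2=-10bc$, so $c$ is even and $\chi(d)=1$. In both cases $\psi=1$. Hence $E'\to E$ is unramified, and $E'=\mathbb C/\mathcal L'$ with $[\mathcal L:\mathcal L']=2$.

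Since $f$ involves only odd powers of $q$, the number $z(1/4)=-z(-1/4)$ is purely imaginary. The matrix $\left(\begin{smallmatrix}9&2\\40&9\end{smallmatrix}\right)\in\Gamma$ sends $-1/4$ to $1/4$, so $2z(1/4)\in\mathcal L'$. But $z(1/4)\notin\mathcal L$, because $1/4$ is not $\Gamma^+$-equivalent to $\infty$. Thus $\mathcal L'$ contains an odd multiple of $i\Omega h$. It also contains $2\mathcal L$, so
$$\mathcal L'=\Omega(2\mathbb Z+ih\mathbb Z).$$
The coordinate $e^{\pi iz/\Omega}$ identifies $E'$ with $\mathbb C^\times/r^{\mathbb Z}$. The deck transformation over $E$ is multiplication by $-1$. Since $L(f,1)=\Omega/2$, the cusp $0$ corresponds to $i$.

**The units.** Put
$$u=\frac{u_{40}}{u_{20}}=\frac{H(8\tau)}{H(4\tau)^{1/2}H(2\tau)^{1/2}},\qquad v=u\circ W=\frac{G(\tau)}{G(2\tau)^{1/2}G(4\tau)^{1/2}} .$$
By (5), $\log|u|$ is a constant multiple of the value at $s=1$ of
$$2\mathcal E_{40}-\mathcal E_{20}=\sum_{m\in\mathbb Z,\ n\text{ odd}}\frac{(-1)^m\chi(n)(\operatorname{Im}\tau)^s}{|20m\tau+n|^{2s}} .$$
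An element of $\Gamma^+$ replaces $(m,n)$ by $(ma+nc,\,10mb+nd)$, so this series transforms by $\psi$. Hence $u\in\mathbb C(E')^\times\otimes\mathbb Q$. Its divisor is supported above $\infty\in E$, and its order at $\infty$ is 1. Therefore, on $E'$,
$$\operatorname{div}u=[1]-[-1],\qquad \operatorname{div}v=[i]-[-i].$$
By (R2) and (R3), with $\Omega_0=2\Omega$,
$$\langle u,v\rangle_X=2\cdot2\Omega\cdot(-4D_r(i))=-16\,\Omega D_r(i).$$
On the other hand, $u_{20}$ and $v$ have level 20, and $a_2=a_4=0$. So Proposition 4 gives
$$\langle u,v\rangle_X=\langle u_{40},G\rangle_X=-\pi\Omega\Lambda_{200}.$$
Thus $D_r(i)=\pi\Lambda_{200}/16$. By (3) and Lemma 3,
$$m_2(20)=\tfrac12\Lambda_{200}.$$

## 7. Level 56

Here $\chi=\chi_8$, and $H$ is the Ramanujan–Göllnitz–Gordon continued fraction.

Let $w=\left(\begin{smallmatrix}7&-1\\56&-7\end{smallmatrix}\right)$ be the Atkin–Lehner involution at 7. The weight 2 cusp forms on $\Gamma_0(56)$ are spanned by $f$, the newform 56b, and three oldforms coming from 14a. These newforms have $a_7=-1,1,1$ respectively [Cr], and $w$ acts by $-a_7$. So $E=X_0(56)/w$ has genus one, and $\omega$ descends to it. As in §6,
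$$E=\mathbb C/\mathcal L=\mathbb C^\times/(-r)^{\mathbb Z}.$$
The map $X\to E$ has degree 4. The cusp $\infty$ maps to the origin $O$, where $q$ is a local parameter. The cusp $0$ maps to $P=\Omega/4$, a point of order 4. The involution $W$ acts on $E$ by $z\mapsto P-z$.

For $k\mid8$ we have
$$k\,w\tau=\begin{pmatrix}1&-k\\8/k&-7\end{pmatrix}(7k\tau),\qquad 7k\,w\tau=\begin{pmatrix}7&-k\\8/k&-1\end{pmatrix}(k\tau),\tag{7}$$
and both matrices lie in $\mathrm{SL}_2(\mathbb Z)$. Write $H_7=H(7\tau)$ and $G_7=G(7\tau)$. Since $\chi(-7)=\chi(-1)=1$, the case $k=1$ shows that $w$ exchanges $|H|$ with $|H_7|$, and $|G|$ with $|G_7|$. Put
$$U=\frac{H_7}{H}=q^3+O(q^4),\qquad V=U\circ W=\frac{G}{G_7}=1-\sqrt8\,q+O(q^2).$$
Both are $\chi$-units of level 56 with real $q$-expansions.

### Step 1. The L-value

By Proposition 4(i), $\langle H,G\rangle_X=0$. Since $u_{56}=H_7H^{-1/7}$, part (ii) then gives $\langle H_7,G\rangle_X=-\frac\pi2\Omega\Lambda_{448}$.

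The integrands of these pairings descend to $X_0(56)$. Changing variables by $w$ gives $\langle H_7,G_7\rangle_X=0$ and $\langle H,G_7\rangle_X=\langle H_7,G\rangle_X$. Hence
$$\langle U,V\rangle_X=-\pi\Omega\Lambda_{448}.\tag{8}$$

### Step 2. Functions on E

We claim that $A=U+U^{-1}$ and $B=V+V^{-1}$ are functions on $E$. Write $\eta_k=\eta(k\tau)$. Ramanujan's identities [Bn, Ch. 19, Entry 1], written as eta quotients, are
$$H^{-1}+H=\frac{\eta_2^5}{\eta_1^2\eta_4\eta_8^2},\qquad H^{-1}-H=\frac{\eta_4^6}{\eta_2^2\eta_8^4}.$$
With $n_k=\eta_k\eta_{7k}$, they give
$$2A=\frac{n_2^5}{n_1^2n_4n_8^2}-\frac{n_4^6}{n_2^2n_8^4}.$$
Write either term as $\prod_{k\mid 56}\eta_k^{c_k}$. Then $\sum c_k=0$, $\sum kc_k=-96$, $\sum(56/k)c_k=0$, and $\prod k^{c_k}$ is a square. By the standard criterion [On, Thm. 1.64], both terms are $\Gamma_0(56)$-invariant.

The function $(\operatorname{Im}\tau)^{1/4}|\eta(\tau)|$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, so (7) shows that the absolute value of each term is $w$-invariant. Thus $w$ multiplies each term by a constant. This constant is 1, because $w$ has a fixed point in $\mathfrak H$ and eta quotients do not vanish there. So $A\in\mathbb C(E)$, and $B=A\circ W\in\mathbb C(E)$.

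It follows that each $\gamma\in\Gamma_0(56)\cup\{w\}$ sends $U$ to $U^{\pm1}$ and $V$ to $V^{\pm1}$. Taking absolute values shows that the two exponents agree: both are $\chi(d)$ on $\Gamma_0(56)$, and both are $-1$ for $w$. Therefore
$$x=\frac{1-U}{1+U},\qquad y=\frac{1-V}{1+V}$$
are functions on $X$, and the following are functions on $E$:
$$\rho=\frac xy,\qquad \Phi=\frac{1-x^2}{1-y^2}=\frac{B+2}{A+2},\qquad \Psi=\frac{\rho-1}{\rho+1}.$$

### Step 3. Descent of the symbol

We have
$$\frac{1-x}{1-\rho}+\frac{1-y}{1-\rho^{-1}}=1 .$$
By (R1), the two summands pair to zero, and also $\langle1-\rho,1-\rho^{-1}\rangle_X=0$. Expanding gives
$$\langle1-x,1-y\rangle_X=\langle1-x,1-\rho^{-1}\rangle_X-\langle1-y,1-\rho\rangle_X .$$
The same holds with $(x,y,\rho)$ replaced by $(\epsilon x,\delta y,\epsilon\delta\rho)$, for $\epsilon,\delta\in\{\pm1\}$. Multiply by $\epsilon\delta$ and add the four identities. Using (R2), we obtain
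$$\langle U,V\rangle_X=\langle1-x^2,\Psi\rangle_X-\langle1-y^2,-\Psi\rangle_X=4\langle\Phi,\Psi\rangle_E.\tag{9}$$

### Step 4. The divisors of Φ and Ψ

The unit $U=u_{56}u_8^{-6/7}$ has zeros and poles only at cusps with denominator divisible by 8. On $X_0(56)$ these are $\infty$ and $w\infty=1/8$, and both map to $O$. So the only pole of $A$ is a triple pole at $O$, and the only pole of $B$ is a triple pole at $P$.

The function $B-2=(V-1)^2/V=8q^2+\cdots$ has a double zero at $O$. Abel's theorem locates its third zero, and applying $W$ gives the divisor of $A-2$:
$$\operatorname{div}(B-2)=2[O]+[3P]-3[P],\qquad \operatorname{div}(A-2)=2[P]+[2P]-3[O].$$
Now
$$\rho^2=\frac{(A-2)(B+2)}{(A+2)(B-2)}$$
has even order at $3P$. At that point $A-2$ and $B+2$ are finite and nonzero, while $B-2$ has a simple zero. So $A+2$ vanishes at $3P$. By Abel's theorem, there is $Q\in E$ with
$$\operatorname{div}(A+2)=[3P]+[Q]+[P-Q]-3[O].$$
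The divisor $[Q]+[P-Q]$ is $W$-invariant, so it cancels in $\Phi=(B+2)/(A+2)$. We conclude that
$$\operatorname{div}\Phi=3[O]-3[P]+[2P]-[3P],\qquad \operatorname{div}\rho=[P]+[2P]-[O]-[3P].$$

In particular, $\rho$ and $\Psi$ have degree 2. Since $W$ exchanges $x$ and $y$, we have $\Psi\circ W=-\Psi$. So each of the four fixed points of $W$ on $E$ is a zero or a pole of $\Psi$. By degree, two are simple zeros, two are simple poles, and there are no others.

Pass to the coordinate $e^{2\pi iz/\Omega}$. Put $\theta=e^{\pi i/4}$ and $s=i\sqrt r$, so that $s^2=-r$. The fixed points of $W$ are $\pm\theta$ and $\pm s\theta$. The conjugation $z\mapsto\bar z$ fixes the first two and exchanges the last two. Since $\Psi$ has a real $q$-expansion, its zero set is stable under this conjugation. Therefore
$$\operatorname{div}\Phi=3[1]-3[i]+[-1]-[-i],\qquad \operatorname{div}\Psi=\pm\big([\theta]+[-\theta]-[s\theta]-[-s\theta]\big).$$

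### Step 5. Conclusion

By (2), for any $\xi\in\mathbb C^\times$,
$$F(\xi):=D_{-r}(\xi)+D_{-r}(-\xi)-D_{-r}(\xi/s)-D_{-r}(-\xi/s)=\tfrac12\big(D_{r^2}(\xi^2)-D_{r^2}(-\xi^2/r)\big).$$
This equals $\frac12D_r(i)$ if $\xi^2=i$, and $-\frac12D_r(i)$ if $\xi^2=-i$. By (R3),
$$\langle\Phi,\Psi\rangle_E=\pm\Omega\big(3F(1/\theta)-3F(i/\theta)+F(-1/\theta)-F(-i/\theta)\big)=\mp4\,\Omega D_r(i).$$
With (8) and (9), this gives $16D_r(i)=\pm\pi\Lambda_{448}$. Both $D_r(i)$ and $\Lambda_{448}$ are positive, the former because $D>0$ on the upper half-plane. So the sign is $+$. By (3) and Lemma 3,
$$m_2(128)=\tfrac12\Lambda_{448}.$$
This completes the proof of Theorem 2, and hence of Theorem 1 and the Corollary. ∎
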